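\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\O{\mathcal O}
\def\U{\mathcal U}
\def\M{\mathcal M}
\def\G{\mathcal G}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\g{\mathfrak g}
\def\sv{\mathsf v}
\def\sw{\mathsf w}
\def\eps{\varepsilon}
\def\lr#1{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{The Number of Subvarieties of a General Hypersurface\\ and Chow Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the growth rate of the number of subvarieties of any fixed type, of any dimension, on a general hypersurface of large degree. The rate is maximal exactly when the subvarieties are Chow semistable, and in the stable case the leading coefficient is the volume of their moduli space. We also extend Zagier's asymptotic formula for lines to all rational homogeneous varieties.
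\end{abstract}

\tableofcontents

\section{Asymptotic Formulas}

The enumeration of subvarieties of a prescribed type on a general hypersurface goes back to the 27 lines on a cubic surface. Exact formulas are known when there is an explicit smooth parameter space, as for linear spaces, conics, and twisted cubics; see \cite{DM}, \cite{CZ}, and \cite{ES}. Much less is known about the size of these numbers. Zagier \cite{GM} proved that the number of lines on a general hypersurface of degree $k=2n-5$ in $\P^{n-1}$ is asymptotic to
\begin{equation}\label{zag}
\sqrt{27/\pi}\;k^{k-1/2}.
\end{equation}
For 3-planes, the order of growth of the logarithm is found in \cite{FK}. We know of no asymptotic count of nonlinear subvarieties of dimension at least~2. The closest result is \cite{St}, which shows that Veronese varieties exist once the expected dimension exceeds a constant. In this paper, we find the growth rate for every family of varieties, with no assumption on the singularities of its members or of its parameter space.

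Fix $V=\C^m$ with its standard Hermitian product, and let $\P=\P(V)$ and $G=SL_m(\C)$. Let $H$ be an irreducible closed $G$-invariant subvariety of the Hilbert scheme of~$\P$. We assume that its general member is integral, spans $\P$, and has dimension $r\ge1$ and degree~$\delta$. Let $H^\circ$ be the set of smooth points of $H$ with these properties. We write
$$h=\dim H,\qquad P=P(k)=\delta k^r/r!+\ldots$$
for the dimension of the family and its Hilbert polynomial. For large $k$, let $n$ be the smallest integer for which the expected dimension
$$f=m(n-m)+h-P$$
is nonnegative; thus $0\le f<m$. Consider the images of the members of $H^\circ$ under linear embeddings $\P\to\P^{n-1}$. We denote by $N_k$ the number of those that lie on a general hypersurface of degree $k$ and whose spans meet $f$ general linear subspaces of codimension~$m$. If $f=0$, this is simply the number of subvarieties of type $H$ on the hypersurface.

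Let $\omega$ be the Fubini--Study form in the class $c_1(\O(1))$. For $Z\in H$, let $\nu_Z$ be the probability measure $\omega^r/\delta$ on the cycle of~$Z$. Denote by $\U$ the space of positive Hermitian matrices of determinant~1, and set
$$\theta_u(z)=\frac{\lr{uz,z}}{|z|^2},\qquad
\Phi(Z,u)=\int\log\theta_u\,d\nu_Z,\qquad
\sigma(H)=-\max_{Z\in H}\,\inf_{u\in\U}\Phi(Z,u).$$
For $u\in\U$, let $Z_u\in H$ be the limit of $e^{tu}Z$ as $t\to+\infty$.

\begin{thm}\label{T1}
The number $\sigma(H)$ is finite and nonnegative, $N_k>0$ for all large $k$, and
$$\log N_k=P\log k-\sigma(H)P+o(P).$$
Moreover, $\sigma(H)=0$ if and only if the general member of $H$ is Chow semistable. For a very general $Z\in H$,
\begin{equation}\label{alg}
\sigma(H)=-\inf_{u\in\U}\Phi(Z_u,u).
\end{equation}
\end{thm}

The right-hand side of \eqref{alg} is algebraic in nature. By Lemma~\ref{deg}, $\Phi(Z_u,u)$ is the limit of the average of $\log(w/k)$ over the weights $w$ of $u$ on $H^0(Z_u,\O(k))^*$. It is thus a logarithmic version of Mumford's Chow weight~\cite{Mu}.

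In two cases we obtain the leading term of $N_k$ itself. Let $\M$ be the GIT quotient of the image of $H$ in the projective space of Chow forms. We write $\Lambda$ for $\O(1)$ on this space, for its pullbacks, and for the induced ample $\mathbb Q$-line bundle on~$\M$.

\begin{thm}\label{T2}
Suppose the general member of $H$ is Chow stable, with stabilizer of order $\gamma$ in $PGL_m$. If $p=\dim\M$, then
$$N_k\sim \frac{m^f}{\gamma\,p!}\bigg(\int_{\M}c_1(\Lambda)^p\bigg)
\bigg(\frac{k^r}{(r+1)!}\bigg)^{p}k^P.$$
\end{thm}

This applies, for example, to smooth hypersurfaces in $\P$ of degree at least~3 \cite{MFK}. By \cite{Do}, it also applies to sufficiently ample embeddings of canonically polarized manifolds and of simply connected Calabi--Yau manifolds.

For the second case, let $Z\subset\P$ be the closed orbit of a connected semisimple group acting irreducibly on~$V$. We position $Z$ so that its stabilizer $\Gamma\subset PU_m$ is a maximal compact subgroup of its stabilizer in $PGL_m$. We give $\Gamma$ the bi-invariant metric
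$|ix|^2=\int(\theta_{x^2}-\theta_x^2)\,d\nu_Z$.

\begin{thm}\label{T3}
If $H$ is the closure of the orbit of such a rational homogeneous variety, then
$$N_k\sim\frac{m^f}{\vol\Gamma}\bigg(\frac{2\pi}{P}\bigg)^{\frac12\dim\Gamma}k^P.$$
\end{thm}

If $Z$ is the $a$-th Veronese embedding of $\P^r$, then $\Gamma=PU_{r+1}$ and the metric is $\frac a{r+2}\tr y^2$. The volume of $PU_{r+1}$ for the metric $\tr y^2$ is $(2\pi)^{r(r+3)/2}/(\sqrt{r+1}\,1!\,2!\cdots r!)$. This gives the following.

\begin{crl}
For $a$-uple Veronese $r$-folds, $m=\binom{a+r}r$, $P=\binom{ak+r}r$, and
$$N_k\sim m^f\,\frac{\sqrt{r+1}\;1!\,2!\cdots r!}{(2\pi)^{r/2}}
\bigg(\frac{r+2}{aP}\bigg)^{r(r+2)/2}k^P.$$
\end{crl}

The case $a=r=1$, $f=0$ recovers \eqref{zag}.

For an unstable example, let $H$ be the orbit closure of the cubic scroll $Z\subset\P(\C^2\oplus S^2\C^2)$, with an $SU_2\times U_1$-invariant metric. The minimizer $u$ of $\Phi(Z,\cdot)$ is unique by Lemma~\ref{chow}, so it is scalar on each summand and $Z_u=Z$. Comparing \eqref{alg} with the definition of $\sigma(H)$, we find that
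$$\sigma(H)=-\Phi(Z,u)=\max_{x>0}\bigg\{\frac25\log x-\frac23\int_0^1(2-t)\log(1-t+xt)\,dt\bigg\}.$$
This is positive, since the derivative at $x=1$ is $\frac25-\frac49$. Cubic scrolls thus occur, but exponentially less often than $k^P$. Outside the cases of Theorems~\ref{T2} and~\ref{T3}, we do not determine the subexponential factor.

\section{Outline of the proof}

In Section~\ref{S3}, we write $N_k$ as the integral over $H$ of a nonnegative density, which is itself an integral over $SU_m$. This is a matrix version of the coefficient integrals of \cite{GM} and \cite{FK}. Its positivity is that of the Kac--Rice formula, which is applied to lines in \cite{BLLP}.

In Section~\ref{S4}, we evaluate the inner integral by the saddle point method. Its exponential size at $Z$ is $\inf_u\Phi(Z,u)$. This minimization problem appears in \cite{BLY}, and its finite-$k$ form is the capacity of \cite{Gu}.

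In Section~\ref{S5}, we match the resulting lower bound with an upper bound obtained by degeneration. The two are related by a minimax identity, which we prove by a degree argument. It is analogous to the moment-weight equalities of GIT \cite{MFK} and of \cite{DS}; see \cite{Ya} for optimal destabilization by the usual Chow weight.

In Section~\ref{S6}, the outer integral concentrates on the zeros of a moment map, as in Witten's nonabelian localization \cite{Wi}. A count of covariants shows that no mass escapes to the boundary of~$H$.

Let $K=SU_m$ and $\g=\mathfrak{sl}_m$. Let $\p$ be the space of traceless Hermitian matrices with the inner product $\tr xy$, let $d=m^2-1$ be its dimension, and let $\sv$ be the corresponding volume of $PU_m$. The letters $c,C$ in estimates denote positive constants independent of~$k$. The geodesics of $\U$ through $u=g^2$, with $g\in\U$, are $ge^{tx}g$ with $x\in\p$. The second derivative of $\Phi(Z,\cdot)$ along such a geodesic at $t=0$ is
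\begin{equation}\label{Q}
Q_{Z,u}(x)=\int(\theta_{x^2}-\theta_x^2)(gz)\,d\nu_Z(z)\ge0.
\end{equation}
Thus $\Phi(Z,\cdot)$ is geodesically convex.

The Chow form $R_Z(\ell_0,\ldots,\ell_r)$ of $Z\in H$ is a polynomial of degree $\delta$ in each $\ell_i\in V^*$. For any such polynomial $R$, let $\log M(R)$ be the average of $\log|R|$ over the product of the unit spheres. The Mahler measure $M$ is continuous, homogeneous, and positive away from~0, and $\log M$ is plurisubharmonic. We call $Z$ \textsf{balanced} if $\int\theta_x\,d\nu_Z=0$ for all $x\in\p$. We use two results of Zhang \cite{Zh}:
\begin{itemize}
\item[(Z1)] $\frac{d}{dt}\log M(e^{tx}R_Z)=(r+1)\delta\int\theta_x\,d\nu_{e^{tx}Z}$ for $x\in\p$. In particular, $Z$ is balanced if and only if $R_Z$ minimizes $M$ on its orbit.
\item[(Z2)] The curvature of the metric defined by $M$ on $\Lambda$ is the fiber integral of $\omega^{r+1}$.
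\end{itemize}

\begin{lmm}\label{chow}
Let $\phi(Z)=\inf_{u\in\U}\Phi(Z,u)$.
\begin{enumerate}
\item The functions $\Phi\colon H\times\U\to\mathbb R$ and $\phi\colon H\to[-\infty,0]$ are continuous.
\item If $Z\in H^\circ$, the forms $Q_{Z,u}$ are positive definite and $\Phi(Z,\cdot)$ has a unique minimizer.
\item $\max\phi=0$ if and only if the general member of $H$ is Chow semistable.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) Let $g*R$ denote the action of $G$ on the variable $\ell_0$ alone. For general $\ell_1,\ldots,\ell_r$, the form $R_Z$ is proportional to $\prod\ell_0(z)$, where $z$ runs over the $\delta$ points that they cut out on the cycle of~$Z$. Crofton's formula therefore gives
$$\log M(g*R_Z)-\log M(R_Z)=\tfrac\delta2\,\Phi(Z,g^*g).$$
So $\Phi$ is continuous and $\phi$ is upper semicontinuous.

It remains to show that $\inf_gM(g*R)$ is lower semicontinuous in $R$; this is a form of the continuity of Kempf--Ness minima, cf.~\cite{Ma}. Let $R_i\to R$ and choose $g_i$ minimizing $M(g*R_i)$ to within $1/i$. After passing to a subsequence, $g_i*R_i\to R'$. All invariants agree on $R$ and $R'$, so their orbit closures contain the same closed orbit~$O$. By the Hilbert--Mumford criterion, $e^{tx}*R'$ tends to a point of $O$ for some $x\in\p$. If $R'\ne0$, the function $\log M(e^{tx}*R')$ is convex and bounded above for $t\ge0$, and hence nonincreasing. In either case, $M(R')\ge\min_OM\ge\inf_gM(g*R)$.

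(2) Proper linear subspaces have $\nu_Z$-measure zero. Thus \eqref{Q} is positive for $x\ne0$, and the slope at infinity of $\Phi(Z,e^{tx})$ is the largest eigenvalue of~$x$. So $\Phi(Z,\cdot)$ is strictly convex and proper.

(3) Since $\Phi(Z,1)=0$, convexity shows that $\phi(Z)=0$ if and only if $Z$ is balanced. A balanced member is semistable by (Z1), and semistability is an open condition. Conversely, if $Z$ is semistable, $M$ has a positive minimum on the orbit closure of $R_Z$. It is attained at the Chow form of a balanced member of~$H$.
\end{proof}

\section{Equivariant Setup}\label{S3}

\subsection{Curvature on the Hilbert scheme}

We give $S^kV\subset V^{\otimes k}$ the induced norm and forms of degree $k$ the dual norm. Thus $\|x^\alpha\|^2=\alpha!/k!$ for a monomial $x^\alpha$, and $\|FF'\|\le\|F\|\|F'\|$. We represent points $z\in\P$ by unit vectors and set $e_z=z^{\otimes k}$ and $\ell_z=\lr{\cdot,z}$. The operator and Hilbert--Schmidt norms are denoted by $\|\cdot\|$ and $\|\cdot\|_2$.

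Let $E_Z\subset S^kV$ be the annihilator of the space $I_Z(k)$ of degree $k$ forms in the ideal of $Z$, and let $\Pi$ be the orthogonal projection onto it. Fix $k_0$ so that for $k\ge k_0$ these subspaces have dimension $P$ and embed $H$ into a Grassmannian, and $I_Z(k)$ generates the ideal sheaf. They form a vector bundle~$E$. By \cite{KM} and \cite{Mu}, there are $G$-line bundles $\Lambda_i$ on $H$ such that
\begin{equation}\label{km}
L_k\equiv\det E^*=\binom k{r+1}\Lambda+\sum_{i=0}^r\binom ki\Lambda_i
\end{equation}
for large $k$, in additive notation.

For $Z\in H^\circ$ and $\xi\in T_ZH$, let $b_\xi\colon E_Z\to E_Z^\perp$ be the second fundamental form. The vector $\xi$ is a homomorphism $\mathcal I_Z\to\O_Z$, and we choose its sign so that $F\circ b_\xi=\xi(F)\in E_Z^*$ for $F\in I_Z(k)$. In local coordinates $t_a$, the total Chern form of $E^*$ is $\det(1+\Omega)$, where
$$\Omega=\frac i{2\pi}\sum_{a,a'}b_{a'}^*b_a\,dt_a\wedge d\bar t_{a'}.$$
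Let $\omega_k=\tr\Omega$. The Hermitian metric $\lr{\xi,\xi'}_k=\tr(b_{\xi'}^*b_\xi)/kP$ has volume form
$$d\vol_k=\Big(\frac\pi{kP}\Big)^h\frac{\omega_k^h}{h!}.$$
By \eqref{km}, the total volume $\vol_k(H^\circ)$ is bounded.

\begin{lmm}\label{wick}
At each point of $H^\circ$, the matrix of $h\times h$ minors of $\Omega$ can be written as
$$\wedge^h\Omega=\varrho\,\kappa_k\,\omega_k^h/h!,$$
where $\varrho$ is a positive semidefinite operator of trace $1$ on $\wedge^hE_Z$ and $0\le\kappa_k\le h!$. Furthermore,
\begin{enumerate}
\item if $\|b_\xi\|\le\eps\|b_\xi\|_2$ for all $\xi$, then $|\kappa_k-1|\le C\eps$;
\item at a fixed $Z\in H^\circ$, the form $\kappa_k\omega_k^h$ is bounded away from zero as $k\to\infty$.
\end{enumerate}
\end{lmm}

\begin{proof}
Let $F$ be a standard complex Gaussian vector in $I_Z(k)=(E_Z^\perp)^*$. For an orthonormal basis $v_j$ of $E_Z$, define $(1,0)$-forms by $\beta_j(\xi)=F(b_\xi v_j)$. Then $\Omega_{lj}=\frac i{2\pi}\E\,\beta_j\wedge\bar\beta_l$. Since 1-forms anticommute, Wick's formula gives
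\begin{equation}\label{minor}
\det\Omega_{IJ}=\frac{i^{j^2}}{(2\pi)^j}\,\E\,\beta_J\wedge\bar\beta_I\qquad\text{if } |I|=|J|=j.
\end{equation}
So $\wedge^h\Omega$ is positive semidefinite. Choose a basis of $T_ZH$ for which $b_1,\ldots,b_h$ are orthonormal with respect to $\|\cdot\|_2$. Taking the trace in \eqref{minor}, we obtain
$$\kappa_k=\E\|Fb_1\wedge\ldots\wedge Fb_h\|^2=\E\det\big(\lr{Fb_a,Fb_{a'}}\big).$$
Since $\E\|Fb_a\|^{2j}\le j!$, the inequalities of Hadamard and H\"older give $\kappa_k\le h!$. The entries of the Gram matrix have means $\delta_{aa'}$, bounded moments, and variances $\|b_ab_{a'}^*\|_2^2\le\|b_a\|^2$. This proves~(1).

Now fix $Z$ and a basis $\xi_a$ of $T_ZH$ independent of~$k$. Since $Z$ is reduced, there are $F_1,\ldots,F_h\in I_Z(k_0)$ and distinct points $z_1,\ldots,z_h\in Z$ with $\det(\xi_a(F_j)(z_j))\ne0$. The polynomial $\psi(F)=\det(\xi_a(F)(z_j))$ satisfies $|\psi(F)|\le\|Fb_{\xi_1}\wedge\ldots\wedge Fb_{\xi_h}\|$. The forms $F_0=\sum_jF_j\ell_{z_j}^{k-k_0}$ have bounded norm, and $\psi(F_0)$ has a nonzero limit. Since $\E|\psi|^2\ge|\psi(F_0)|^2/\|F_0\|^{2h}$, this proves~(2).
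\end{proof}

\subsection{An integral formula}

For $x\in\End V$, let $T(x)$ be $1/k$ times its Lie algebra action on $S^kV$, and let
$$A(x)=A_Z(x)=\Pi\,T(x)|_{E_Z}.$$
For an operator $B$ on $E_Z$, let $\cof B$ be the polynomial extension of $\det B\cdot\wedge^hB^{-1}$. With $dv$ the Haar probability measure, define
\begin{equation}\label{J}
J_k(Z)=\int_K\big(\tr gvg\big)^f\,\tr\big(\varrho\cof A_Z(gvg)\big)\,dv.
\end{equation}
This does not depend on $g\in G$, because integration over $K$ is a $G\times G$-invariant functional on polynomials.

\begin{prp}\label{int}
The function $J_k\kappa_k$ is nonnegative, and
$$N_k=k^P\Big(\frac P\pi\Big)^h\int_{H^\circ}J_k\,\kappa_k\,d\vol_k.$$
\end{prp}

\begin{proof}
Let $s=n-m$, and let $\mathcal H\to\mathrm{Gr}(m,n)$ be the bundle with fiber $H$ associated to the tautological bundle~$\mathcal S$. The bundle $E^*$ extends to $\mathcal H$, where it is generated by the forms of degree $k$ on~$\C^n$. By the theorems of Bertini and Kleiman, the scheme we are counting is finite and reduced, and lies in the open set corresponding to~$H^\circ$. So
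$$N_k=\int_{\mathcal H}c_P(E^*)\,c_1(\mathcal S^*)^f.$$

Near the fiber over $V\subset V\oplus\C^s$, use the chart $(Z,\alpha)\mapsto(1+\alpha)Z$ with $\alpha\colon V\to\C^s$. At $\alpha=0$, the second fundamental form of $E$ in the direction $\alpha$ is $b_\alpha=\sum1\otimes\ldots\otimes\alpha\otimes\ldots\otimes1$. Its image is orthogonal to $V^{\otimes k}$, and $b_{\alpha'}^*b_\alpha=kA(\alpha'^*\alpha)$. The Chern--Weil integrand along this fiber is therefore
\begin{equation}\label{cw}
\det\big(\Omega+kA(\Xi)\big)\wedge(\tr\Xi)^f,\qquad
\Xi_{ab}=\frac i{2\pi}\sum_jd\alpha_{jb}\wedge d\bar\alpha_{ja}.
\end{equation}
It is nonnegative by the analogue of \eqref{minor} on~$\mathcal H$. Only the terms of degree $h$ in $\Omega$ survive, so it equals $k^{P-h}\tr(\wedge^h\Omega\,\cof A(\Xi))(\tr\Xi)^f$.

Let $\psi$ be a homogeneous polynomial of degree $ms$ on $\End V$. For $v\in K$, the substitution $d\alpha\mapsto d\alpha\,v$, with $d\bar\alpha$ fixed, preserves top-degree forms and takes $\Xi$ to $\Xi v$. A right $K$-invariant polynomial of degree $ms$ is a multiple of $\det^s$. Averaging over $v$ thus gives
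$$\psi(\Xi)=(\det\Xi)^s\int_K\psi(v)\,dv.$$
Hence \eqref{cw} equals $k^P(P/\pi)^hJ_k\kappa_k\,d\vol_k\wedge(\det\Xi)^s$. Both claims now follow from $U_n$-invariance and $\int c_m(\mathcal S^*)^s=1$.
\end{proof}

We take $g=u^{1/2}$ in \eqref{J}, with $u\in\U$, and set
$$A^u(x)=A(u)^{-1/2}A(gxg)A(u)^{-1/2}.$$
On symmetric tensors, $\lr{T(x)a,a'}=\lr{(x\otimes1)a,a'}$. So $A^u(x)$ is the compression of $x\otimes1$ by the isometry $(g\otimes1)A(u)^{-1/2}$, and $\|A^u(v)\|\le1$ for $v\in K$. The norm of $\cof A^u(v)$ is the product of the $P-h$ largest singular values $t$ of $A^u(v)$, and $t\le e^{-(1-t^2)/2}$. Therefore, for $u$ in a compact set,
\begin{equation}\label{bound}
\big|\text{the integrand of \eqref{J}}\big|\le C\det A(u)\,
\exp\Big(-\tfrac12\tr\big(1-A^u(v)^*A^u(v)\big)\Big),
\end{equation}
uniformly in $Z$.

\section{Some properties of the operators $A_Z$}\label{S4}

This section describes $A_Z$, $b_\xi$, and $J_k$ for large~$k$. We write $Z_k\to Z$ for convergence along any sequence of degrees tending to infinity, so that the limits below are locally uniform. The first statement is a Szeg\H o theorem in the spirit of \cite{BG}, for the quotient norm on a possibly singular variety.

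\begin{lmm}\label{szego}
Let $Z_k\to Z$ in a Hilbert scheme of $\P$, with $Z$ integral. For $x_1,\ldots,x_j\in\End V$,
$$\frac1P\tr\big(A_{Z_k}(x_1)\cdots A_{Z_k}(x_j)\big)\longrightarrow\int\theta_{x_1}\cdots\theta_{x_j}\,d\nu_Z.$$
\end{lmm}

By polynomial approximation, a Hermitian factor $A(x)$ may be replaced by a continuous function of it.

A vector $\xi\in T_ZH$ gives a normal vector field $\xi(z)$ on the smooth locus of~$Z$. Let $\|\xi\|_Z^2=\int|\xi(z)|^2d\nu_Z$, where the metric on $\P$ is normalized by $\cos\mathrm{dist}(z,w)=|\lr{z,w}|$. We identify $x\in\g$ with the tangent vector to $H$ that it induces.

\begin{lmm}\label{metric}
Let $Z_k\to Z$ in $H^\circ$, and let $\xi_k\in T_{Z_k}H$ converge to $\xi$. Then
$$\liminf\frac{\|b_{\xi_k}\|_2^2-\|b_{\xi_k}\|^2}{kP}\ge\|\xi\|_Z^2.$$
For $x\in\g$, the value of $\lr{x,x}_k$ at $Z_k$ converges to $\|x\|_Z^2$.
\end{lmm}

For $Z\in H^\circ$, let $\G_{Z,u}$ be the Gaussian probability density on $\p$ given by
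$$\G_{Z,u}(\eta)=(2\pi)^{-d}\int_\p e^{i\tr\eta x-Q_{Z,u}(x)/2}dx.$$

\begin{prp}\label{laplace}
Let $Z_k\to Z$ in $H^\circ$ and $u_k=g_k^2\to u$ in~$\U$. Suppose the gradient at $x=0$ of the function $P^{-1/2}\log\det A_{Z_k}(g_ke^xg_k)$ on $\p$ converges to~$\eta$. Then
$$J_k(Z_k)=a_k\det A_{Z_k}(u_k)\,\frac{(2\pi)^d}{\sv P^{d/2}}\big(\G_{Z,u}(\eta)+o(1)\big),$$
where $c\le a_k\le C$. If $u_k=1$, then $a_k=m^f$.
\end{prp}

Define the moment map $\mu_k\colon H\to\p$ by $\tr(\mu_k(Z)x)=P^{-1}\tr A_Z(x)$. It is the traceless part of a positive semidefinite matrix of trace~1, so $|\mu_k|<1$. For $u_k=1$, the gradient in Proposition~\ref{laplace} is $\sqrt P\mu_k(Z_k)$. For $y\in\g$ we have $b_y=k(1-\Pi)T(y)|_{E_Z}$. It follows that
\begin{equation}\label{dmu}
\frac d{dt}\Big|_{t=0}\tr\big(\mu_k(e^{ty}Z)x\big)=2\,\mathrm{Re}\lr{y,x}_k,\qquad
\lr{x',x}_k-\lr{x,x'}_k=\tr\big(\mu_k[x,x']\big)
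\end{equation}
for $x,x'\in\p$.

\begin{prp}\label{unif}
For all large $k$ and all $Z\in H^\circ$,
$$|J_k(Z)|\le CP^{-d/2}e^{-cP|\mu_k(Z)|^2}.$$
\end{prp}

\subsection{Proof of Lemmas~\ref{szego} and~\ref{metric}}

Let $dw$ be the invariant measure on $\P$ of total mass $\dim S^kV$. By Schur's lemma, $\int e_we_w^*\,dw=1$. So for an operator $B$ on $E_{Z_k}$,
\begin{equation}\label{trace}
\tr B=\int\lr{B\Pi e_w,\Pi e_w}\,dw.
\end{equation}
Choose a compact domain $Z'$ in the smooth locus of $Z$ with $\nu_Z(Z')>1-\eps$. By flatness, it is a smooth limit of domains $Z_k'\subset Z_k$. Take normal disk bundles of a small fixed radius around them, with projections $w\mapsto z(w)$. Let $c_w=\lr{e_w,e_{z(w)}}$ on these tubes and $c_w=0$ elsewhere. Since $e_{z(w)}\in E_{Z_k}$, there is an orthogonal decomposition
$$\Pi e_w=c_we_{z(w)}+e_w'.$$

On the tubes, $|c_w|^2=\cos^{2k}\mathrm{dist}(w,z(w))$, while $dw$ is asymptotic to $(k/\pi)^{m-1}$ times the Riemannian volume. Integration over the normal disks gives
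\begin{equation}\label{tube}
z_*\big(|c_w|^2dw\big)=(1+o(1))\,P\,\nu_{Z_k}|_{Z_k'}.
\end{equation}
By \eqref{trace} with $B=1$, it follows that $\int\|e_w'\|^2dw\le(\eps+o(1))P$. As $\eps$ is arbitrary, \eqref{trace} and the Cauchy--Schwarz inequality give
$$P^{-1}\tr B=\int\lr{Be_z,e_z}\,d\nu_{Z_k}+o(1)\|B\|.$$
Since $A(x)e_z=\theta_x(z)e_z+O(k^{-1/2})$ for $z\in Z_k$, this proves Lemma~\ref{szego}.

We turn to Lemma~\ref{metric} and write $b=b_{\xi_k}$. For $z\in Z_k'$, choose $F\in I_{Z_k}(k_0)$ whose differential at $z$ has norm~1 and takes the value $|\xi_k(z)|$ on $\xi_k(z)$. Choose a form $F'$ of degree $k_0$ representing $\xi_k(F)$. Both can be taken uniformly bounded, and $|F'(z)|=|\xi_k(z)|$. Expansion into monomials in unitary coordinates containing $\ell_z$ shows that
$$\|F\ell_z^{k-k_0}\|=k^{-1/2}(1+o(1)),\qquad F'\ell_z^{k-k_0}=F'(z)\ell_z^k+O(k^{-1/2}).$$
Since $(F\ell_z^{k-k_0})\circ b=F'\ell_z^{k-k_0}$ on $E_{Z_k}$, we obtain
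$$k^{-1/2}\|ba\|\ge|\xi_k(z)|\,|\lr{a,e_z}|-o(1)\|a\|\qquad\forall\,a\in E_{Z_k}.$$
Let $a_0$ be a unit vector with $\|ba_0\|=\|b\|$, and let $\Pi'=\Pi-a_0a_0^*$. Taking $a=\Pi'e_w$ and $z=z(w)$ gives
$$k^{-1/2}\|b\Pi'e_w\|\ge|\xi_k(z(w))|\,|c_w|-C|\lr{e_w,a_0}|-o(1)\|\Pi e_w\|.$$
In $L^2(dw/P)$, the functions $\lr{e_w,a_0}$ and $\|\Pi e_w\|$ have norms $P^{-1/2}$ and~1. The square of the norm of the left-hand side is $(\|b\|_2^2-\|b\|^2)/kP$. The first claim follows from \eqref{tube} by enlarging~$Z'$.

For the second claim, let $\partial_j\colon S^kV\to S^{k-1}V$ be the annihilation operators. The matrix units $x_{ij}$ satisfy $kT(x_{ij})=\partial_i^*\partial_j$, and
$$\sum\partial_j^*\partial_j=k,\qquad\sum\partial_j\partial_j^*=k+m-1.$$
Each $\partial_j$ maps $E_{Z_k}$ into its analogue in degree $k-1$, whose projection we denote by $\Pi_-$. Hence $\sum\partial_j\Pi\partial_j^*\le(k+m-1)\Pi_-$, and
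\begin{align*}
\sum_{i,j}\|b_{x_{ij}}\|_2^2&\le(k+m-1)\sum_i\|(1-\Pi)\partial_i^*\Pi_-\|_2^2\\
&=(k+m-1)\big((k+m-1)P(k-1)-kP(k)\big)=(m-1-r+o(1))\,kP.
\end{align*}
On the other hand, $\sum\|x_{ij}\|_Z^2=m-1-r$, the rank of the normal bundle. Both sums are the same for every orthonormal basis of $\End V$. So the lower bound in the first claim is attained for every~$x$.

\subsection{Proof of Proposition~\ref{laplace}}

The numerical range of $A(w)$ is contained in that of~$w$. So the functions $\Phi_k(w)=P^{-1}\tr\log A_{Z_k}(w)$ are holomorphic and locally uniformly bounded on $\{w+w^*>0\}$. By Lemma~\ref{szego}, they converge to $\int\log\theta_w\,d\nu_Z$ for positive Hermitian~$w$. By Vitali's theorem, they converge with all derivatives on the whole domain. Thus for small $x\in\p$,
$$\Phi_k(g_ke^{ix}g_k)=\Phi_k(u_k)+iP^{-1/2}\tr\eta_kx-\tfrac12Q_k(x)+O(|x|^3),$$
where $\eta_k\to\eta$ and $Q_k\to Q_{Z,u}$.

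Take $g=g_k$ in \eqref{J}. The integrand is homogeneous of degree $m(n-m)$ in $v$, so it descends to $PU_m$. At $v=e^{ix}$ it equals $a_k(x)e^{P\Phi_k(w)}$, where
$$w=g_kvg_k,\qquad a_k(x)=(\tr w)^f\tr\big(\varrho\wedge^h\!A(w)^{-1}\big).$$
Since $\varrho$ is positive semidefinite of trace~1, the functions $a_k(x)$ are uniformly Lipschitz near~0 and $c\le a_k(0)\le C$. After the substitution $x\to x/\sqrt P$, dominated convergence shows that a small neighborhood of the identity contributes the stated expression, with $a_k=a_k(0)$.

By Lemma~\ref{szego},
$$P^{-1}\tr A^{u_k}(v)^*A^{u_k}(v)\longrightarrow\int|\theta_v(u^{1/2}z)|^2d\nu_Z$$
uniformly in~$v$. The limit is less than~1 unless $v$ is scalar. By \eqref{bound}, the rest of $PU_m$ contributes $O(e^{-cP})\det A(u_k)$.

\subsection{Proof of Proposition~\ref{unif}}

Let $\mu=\mu_k(Z)$ and $u=e^{-\mu/2}$. Since $u\le1-\mu/2+\mu^2/4$,
$$\det A(u)\le\big(P^{-1}\tr A(u)\big)^P\le e^{-P|\mu|^2/4}.$$
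By \eqref{bound}, this suffices when $|\mu|$ is bounded away from~0.

The expression $P^{-1}\tr(A^u(x^*x)-A^u(x)^*A^u(x))$ is a nonnegative Hermitian form on $\End V/\C$. At $x=v\in K$, it equals $P^{-1}\tr(1-A^u(v)^*A^u(v))$. We claim that this form is uniformly positive definite for $k$ large and $|\mu|$ small. The integral over $K$ of the exponential in \eqref{bound} is then $O(P^{-d/2})$, as needed.

If the claim fails, there are $Z_k\in H^\circ$ converging to some $Z\in H$, with $\mu_k(Z_k)\to0$, and a nonscalar $x$ such that
\begin{equation}\label{var}
P^{-1}\tr\big(A(x^*x)-A(x)^*A(x)\big)\longrightarrow0;
\end{equation}
here we have used that $u\to1$. We may assume that the probability measures $\tau_k=P^{-1}\|\Pi e_w\|^2dw$ converge to a measure~$\tau$. The finite de Finetti theorem of \cite{CKMR} states that, for fixed $j$, the partial trace of $\Pi/P$ to $V^{\otimes j}$ is $\int(ww^*)^{\otimes j}d\tau_k+O(1/k)$.

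For $j=1$, this gives $\int ww^*d\tau=1/m$, so the support of $\tau$ spans~$\P$. Since $A(x)^*A(x)\le\Pi T(x)^*T(x)\Pi$, the case $j=2$ and \eqref{var} give
$$\int\big(\theta_{x^*x}-|\theta_x|^2\big)\,d\tau=0.$$
So $\tau$ is supported on eigenvectors of~$x$. For $j=k_0$, the partial trace is annihilated by $I_{Z_k}(k_0)$, so $\tau$ is supported on~$Z$.

In fact, the support of $\tau$ is all of~$Z$. Let $B$ be a ball centered at a point of~$Z$. By Lelong's inequality, $Z_k\cap B$ has volume at least~$c$. Since the degree is fixed, $Z_k$ meets every ball of radius $t$ in volume at most $Ct^{2r}$. So $Z_k\cap B$ contains $ck^r$ points at mutual distances at least $2k^{-1/2}$. Within distance $k^{-1/2}$ of such a point $z$, we have $\|\Pi e_w\|\ge|\lr{e_w,e_z}|\ge c$. Each of these small balls has $dw$-measure at least $c$, and so $\tau(\overline B)>0$.

As a limit of connected sets, $Z$ is connected. It therefore lies in a single eigenspace of $x$ and does not span~$\P$. This contradiction proves the claim.

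\section{Computation of the growth rate}\label{S5}

\subsection{Degenerations and a minimax inequality}

\begin{lmm}\label{deg}
Let $Z\in H^\circ$ and $u\in\U$.
\begin{enumerate}
\item The functions $\det A_{e^{tu}Z}(u)$ and $\Phi(e^{tu}Z,u)$ are nondecreasing in~$t$.
\item $P^{-1}\log\det A_{Z_u}(u)\to\Phi(Z_u,u)$ as $k\to\infty$.
\item Suppose $Z$ lies outside a certain countable union of proper $G$-invariant subvarieties, independent of~$u$. Then for every $k\ge k_0$ and $Z'\in H^\circ$, there is a unitary conjugate $u'$ of $u$ with $\det A_{Z'}(u')\le\det A_{Z_u}(u)$.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) We have $E_{e^{tu}Z}=e^{tkT(u)}E_Z$. For every $a\neq0$, the Rayleigh quotient of $T(u)$ at $e^{tkT(u)}a$ is nondecreasing in~$t$. By the min-max principle, so is each eigenvalue of $A_{e^{tu}Z}(u)$. The claim for $\Phi$ follows from Lemma~\ref{szego}.

(2) The scheme $Z_u$ is invariant under the torus generated by $u$, so the eigenvalues of $kA_{Z_u}(u)$ are the weights of $u$ on $E_{Z_u}$. Its coordinate ring has a finite equivariant filtration whose quotients are coordinate rings of invariant integral varieties, with shifted degrees and weights. Each $r$-dimensional component of $Z_u$ occurs as often as its multiplicity, and the other quotients contribute $O(k^{r-1})$ weights. Now apply Lemma~\ref{szego} to each component.

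(3) Identify the unitary conjugacy class of $u$ with a flag variety, by sending $u'$ to its increasing filtration by eigenspaces. Let $W_\lambda\subset S^kV$ be the sum of the eigenspaces of $T(u')$ with eigenvalues at most~$\lambda$. It depends algebraically on the flag. The number of eigenvalues of $A_{Z'_{u'}}(u')$ not exceeding $\lambda$ is $\dim E_{Z'}\cap W_\lambda$. So the set of pairs $(Z',u')$ with $Z'\in H$ and
$$\det A_{Z'_{u'}}(u')\le\det A_{Z_u}(u)$$
is a finite union of Zariski closed sets of the form $\{\dim E_{Z'}\cap W_\lambda\ge n_\lambda\ \forall\lambda\}$.

Its image in $H$ is closed and $G$-invariant, and contains~$Z$. For each $k$, only finitely many such images occur as $u$ and $Z$ vary, since there are finitely many flag types, orderings of the monomials, and choices of~$n_\lambda$. If $Z$ avoids those that are proper subsets, the image is all of~$H$. The claim then follows from~(1).
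\end{proof}

\begin{prp}\label{minimax}
For every $Z\in H^\circ$, $\ \inf_{u\in\U}\Phi(Z_u,u)\le-\sigma(H)$.
\end{prp}

\begin{proof}
Let $a>\max\phi=-\sigma(H)$. Cover $H$ by finitely many open sets $O_i$ on which $\Phi(\cdot,u_i)<a$ for some $u_i\in\U$. Take a subordinate partition of unity. Let $u(Z')$ be the barycenter of the points $u_i$ in the nonpositively curved space $\U$, with the values of the partition of unity at $Z'$ as weights. The map $u\colon H\to\U$ is continuous. By convexity, $\Phi(Z',u(Z'))<a$ for all $Z'\in H$.

For $t\ge0$, the map $Z'\mapsto e^{-tu(Z')}Z'$ from $H$ to itself is homotopic to the identity. It preserves the fundamental class, whose image in $H_{2h}(H,H\setminus\{Z\})$ is nonzero. So $Z$ lies in the image of this map. In other words, there is $u_t\in u(H)$ with $\Phi(e^{tu_t}Z,u_t)<a$.

By Lemma~\ref{deg}(1), $\Phi(e^{t'u_t}Z,u_t)<a$ for all $t'\le t$. Since $u(H)$ is compact, $u_t$ converges to some $u_\infty$ along a sequence $t\to\infty$. Then $\Phi(e^{t'u_\infty}Z,u_\infty)\le a$ for all $t'$, and hence $\Phi(Z_{u_\infty},u_\infty)\le a$.
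\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

By Lemma~\ref{chow}, $\sigma(H)$ is finite and nonnegative, and vanishes exactly in the semistable case.

Fix $Z\in H^\circ$, and let $u$ be the nondegenerate minimum of $\Phi(Z,\cdot)$. The functions $P^{-1}\log\det A_Z$ converge smoothly to $\Phi(Z,\cdot)$, so they have critical points $u_k\to u$ on~$\U$. Proposition~\ref{laplace} applies with $\eta=0$ and gives $J_k(Z)=e^{P\phi(Z)+o(P)}$. By Lemma~\ref{wick}(2), the density of $J_k\kappa_k\,d\vol_k$ at $Z$, with respect to a fixed volume form, is at least $e^{P\phi(Z)-o(P)}$.

Let $a<-\sigma(H)$. Since $\phi$ is continuous, $\{\phi>a\}$ meets $H^\circ$ in a nonempty open set. At each of its points, the density exceeds $e^{aP}$ from some degree on. So there are a single $k_1$ and a set of positive measure on which it does so for all $k\ge k_1$. The density is nonnegative everywhere. By Proposition~\ref{int}, $N_k>0$ for large $k$ and
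$$\liminf P^{-1}\log(N_k/k^P)\ge-\sigma(H).$$

Now let $Z$ be as in Lemma~\ref{deg}(3), and let $u\in\U$. By that lemma and \eqref{bound}, $|J_k|\le C\det A_{Z_u}(u)$ on all of~$H^\circ$. Since $\kappa_k$ and $\vol_k(H^\circ)$ are bounded, Lemma~\ref{deg}(2) gives
$$\limsup P^{-1}\log(N_k/k^P)\le\inf_u\Phi(Z_u,u).$$
By Proposition~\ref{minimax}, the right-hand side is at most $-\sigma(H)$. All these inequalities are therefore equalities, which proves the theorem.

\section{Computation of the leading terms}\label{S6}

Let $Z\in H^\circ$ be balanced. By Lemma~\ref{szego}, $\mu_k(Z)\to0$. By \eqref{dmu} and Lemma~\ref{metric}, the Hermitian form $\lr{\cdot,\cdot}_Z$ is then real on~$\p$. So the tangent vectors induced by $\p$ and by $i\p$ are orthogonal in the Riemannian sense. We define a symmetric operator $S$ on $\p$ by $\tr(xSy)=\lr{x,y}_Z$.

\subsection{Proof of Theorem~\ref{T3}}

Since $\Gamma$ acts irreducibly, $\mu_k(Z)=0$ for every $k$, and $Z$ is balanced. Write $\p=\mathfrak r\oplus\q$ as an orthogonal sum, where $i\mathfrak r$ is the Lie algebra of~$\Gamma$. Then $\mathfrak r=\ker S$ and $\dim\q=h$. By the Mostow decomposition, $(v,y)\mapsto ve^yZ$ identifies $PU_m\times_\Gamma\q$ with the open orbit in~$H$.

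For a unit vector $y\in\q$, the function $\tr(\mu_k(e^{ty}Z)y)$ vanishes at $t=0$ and is nondecreasing, by \eqref{dmu}. By Lemma~\ref{metric}, its derivative is at least $c$ on $[0,1]$. Hence
$$|\mu_k(e^yZ)|\ge c\min(|y|,1)\qquad\forall\,y\in\q.$$
By Proposition~\ref{unif}, the region $|y|\ge1$ contributes $O(e^{-cP})$ to $N_k/k^P$. On the remaining region, dominated convergence applies after the substitution $y\to y/\sqrt P$.

Consider the points $e^{y/\sqrt P}Z$ with $y$ fixed. All tangent vectors there come from~$\g$. The two parts of Lemma~\ref{metric} thus give $\|b_\xi\|=o(\|b_\xi\|_2)$ uniformly in $\xi$, and so $\kappa_k\to1$ by Lemma~\ref{wick}(1). Furthermore, $\sqrt P\mu_k\to2Sy$, and the density of $d\vol_k$ in the unscaled coordinates tends to $\det S|_\q$. Propositions~\ref{int} and~\ref{laplace} now give
$$\frac{N_k}{k^P}\sim\Big(\frac P\pi\Big)^h\cdot\frac{m^f(2\pi)^d}{\sv P^{d/2}}\cdot
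\frac{\sv}{\vol'\Gamma}\cdot\frac1{(2\sqrt P)^h}\int_\q\G_{Z,1}(\eta)\,d\eta,$$
where $\vol'$ refers to the metric $\tr x^2$. By Fourier inversion, the last integral equals $(2\pi)^{h-d}\int_{\mathfrak r}e^{-Q_{Z,1}/2}$. Finally,
$$\frac1{\vol'\Gamma}\int_{\mathfrak r}e^{-Q_{Z,1}/2}=\frac{(2\pi)^{(d-h)/2}}{\vol\Gamma}.$$
Since $d-h=\dim\Gamma$, this proves the theorem.

\subsection{A volume bound}

We now assume that the general member of $H$ is stable, so that $h=d+p$. Set
$$\sw=\frac1{\gamma\,p!\,((r+1)\delta)^p}\int_\M c_1(\Lambda)^p.$$
Theorem~\ref{T2} is equivalent to $N_k\sim m^f\sw P^pk^P$. Let $|B_t|$ denote the volume of the ball of radius $t$ in~$\p$.

\begin{lmm}\label{volume}
For $0<\eps\le1$ and all large $k$,
$$\vol_k\{|\mu_k|<\eps\}\le\big(\sw+C/k+C\eps\big)\,2^{-d}\pi^p\sv\,|B_\eps|.$$
\end{lmm}

\begin{proof}
Choose a smooth subvariety $\Sigma$ of the stable locus of $H$ that is generically finite, of degree $q\ge1$, over~$\M$. Let $Y$ be a smooth projective equivariant compactification of $PGL_m\times\Sigma$ on which the natural maps to $H$ and $\P(\End V)$ are morphisms. The map $Y\to H$ has degree~$\gamma q$. Let $D$ be the pullback of $\O(1)$ from $\P(\End V)$. We need three observations.

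First, the invariant sections of the multiples of $\Lambda$ on $Y$ form a finite module over the ring of invariants defining~$\M$. Since $\C(Y)^G=\C(\Sigma)$ has degree $q$ over $\C(\M)$,
\begin{equation}\label{inv}
\dim H^0(Y,j\Lambda)^G\sim\gamma q\,\sw\,\big((r+1)\delta j\big)^p
\end{equation}
as $j\to\infty$ through sufficiently divisible integers.

Second, for each $G$-line bundle $L$ on $Y$, there is a constant $C$ such that a positive multiple of $C\Lambda-L$ has a nonzero invariant section. Indeed, the restriction of $-mL$ to $PGL_m\times\Sigma$ is pulled back from $\Sigma$, so $-mL$ has a nonzero invariant rational section. Its poles map to a proper closed invariant subset of the image of $H$ in the space of Chow forms. Some invariant form vanishes on this subset but not on a general stable orbit. A power of this form clears the poles.

Third, let $V_\lambda$ be an irreducible representation of $PGL_m$, with highest weight $\lambda\in\p$. It is obtained from $V$ by a Schur functor of degree $l\le C|\lambda|$, with $l$ divisible by~$m$. The tautological map $\O(-D)^{\oplus m}\to V\otimes\O$ is equivariant and generically invertible. Applying the Schur functor and dualizing, we obtain an equivariant embedding of $V_\lambda^*\otimes\O$ into a sum of $\dim V_\lambda$ copies of $\O(lD)$. So the multiplicity of $V_\lambda$ in $H^0(Y,L)$ is at most
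$$\dim V_\lambda\cdot\dim H^0(Y,L+lD)^G.$$
Multiplication by the determinant shows that $l$ may be replaced here by any larger multiple of~$m$.

Fix $k$, an ample $G$-line bundle $L'$ on $Y$, and a small rational number $t>0$. Let $j\to\infty$ through sufficiently divisible integers, and let $n_\lambda$ be the multiplicity of $V_\lambda$ in $H^0(Y,j(L_k+tL'))$. Apply the second observation to $D$, $L'$, and the bundles $\Lambda_i$ of \eqref{km}. Along with the third observation and \eqref{inv}, this gives
$$n_\lambda\le\gamma q\,\big(\sw+C/k+C\eps\big)(jkP)^p\dim V_\lambda\qquad\text{if }|\lambda|<jkP\eps.$$
Weyl's law on $PU_m$ gives $\sum_{|\lambda|<\rho}(\dim V_\lambda)^2\sim(2\pi)^{-d}\sv|B_\rho|$ as $\rho\to\infty$.

We now use the standard semiclassical limit of multiplicities; see \cite{BG} and \cite{GS}. For an ample bundle with $K$-invariant positive curvature form $\Theta$ and moment map $\mu$, it states that the measures $j^{-h}\sum n_\lambda\dim V_\lambda\,\delta_{|\lambda|/j}$ converge weakly to $|\mu|_*(\Theta^h/h!)$. Apply this to $L_k+tL'$ and let $t\to0$. The moment map of $(L_k,\omega_k)$ has norm $kP|\mu_k|$. Dividing by the degree $\gamma q$, we obtain
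$$\int_{\{|\mu_k|<\eps\}}\frac{\omega_k^h}{h!}\le\big(\sw+C/k+C\eps\big)(kP)^h(2\pi)^{-d}\sv|B_\eps|,$$
which is the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

Let $\mathfrak m_k=2^dP^{d/2}(\sv\pi^p)^{-1}\vol_k$. By Proposition~\ref{int},
\begin{equation}\label{final}
\frac{N_k}{P^pk^P}=\int_{H^\circ}\frac{\sv P^{d/2}}{(2\pi)^d}\,J_k\,\kappa_k\,d\mathfrak m_k.
\end{equation}
By Lemma~\ref{volume}, $\mathfrak m_k\{\sqrt P|\mu_k|<t\}\le Ct^d$ for all $t>0$. For fixed $t$, the same lemma gives
\begin{equation}\label{mass}
\limsup_{k\to\infty}\mathfrak m_k\{\sqrt P|\mu_k|<t\}\le\sw|B_t|.
\end{equation}
By Proposition~\ref{unif}, the integrand in \eqref{final} is bounded, and the contribution of $\{\sqrt P|\mu_k|\ge t\}$ tends to~0 as $t\to\infty$, uniformly in~$k$. We show below that the general orbits account for all of the mass in \eqref{mass}.

Choose a smooth Zariski open subset $\M^\circ\subset\M$ whose preimage lies in $H^\circ$ and maps smoothly to $\M^\circ$, with fibers that are stable orbits having stabilizers of order~$\gamma$. By generic smoothness for a resolution of the universal family, we may also assume that the fiber integral of $\omega^{r+1}$ is smooth on this preimage. This fiber integral is $(r+1)\delta$ times the form $\frac i{2\pi}\sum\lr{\partial_a,\partial_{a'}}_Z\,dt_a\wedge d\bar t_{a'}$. So $\|\cdot\|_Z$ is a smooth Hermitian metric there; we denote its volume form by $d\vol_\infty$.

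By (Z1) and strict convexity, each fiber contains a single $K$-orbit of balanced points. The stabilizers of these points lie in $PU_m$. The quotient metrics on $T_ZH/\g$ at the balanced points define the reduced metric on $\M^\circ$, with volume form~$dy$. By (Z2), the associated $(1,1)$-form is $1/((r+1)\delta)$ times the curvature of the metric $\min_gM(gR)$ on~$\Lambda$.

The function $\min_gM(gR)$ is comparable to $\max_i|F_i(R)|^{1/\deg F_i}$, where the $F_i$ generate the ring of invariants. The local weights of this metric therefore extend to bounded plurisubharmonic functions on a resolution of~$\M$. The Monge--Amp\`ere measure of such a metric has total mass $\int c_1(\Lambda)^p$ and does not charge proper analytic subsets \cite{BT}. Thus
\begin{equation}\label{red}
\frac1{\gamma\pi^p}\int_{\M^\circ}dy=\sw.
\end{equation}

Over a small open set $O\Subset\M^\circ$, choose a smooth family $Z_y$ of balanced points, with operators~$S_y$. The map
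$$O\times PU_m\times\p\longrightarrow H^\circ,\qquad(y,v,x)\longmapsto ve^xZ_y,$$
is a $\gamma$-sheeted covering of the preimage of~$O$. As $x\to0$, the pullback of $d\vol_\infty$ is $(\det S_y+o(1))\,\sv\,dy\,dv\,dx$.

By Lemma~\ref{szego}, Lemma~\ref{metric}, and \eqref{dmu}, the maps $x\mapsto\mu_k(e^xZ_y)$ converge in $C^1$ near~0, uniformly in~$y$. The limit vanishes at~0 and has derivative $2S_y$ there. For large $k$, we may therefore replace $x$ by the coordinate $\eta=\sqrt P\mu_k(e^xZ_y)$. The region $|\eta|<t$ is invariant under the deck transformations, and $x\to0$ uniformly on it. On this region, $\mathfrak m_k$ pulls back to
$$(1+o(1))\,\chi_k\,\pi^{-p}\,dy\,dv\,d\eta,\qquad\text{where}\quad\chi_k=d\vol_k/d\vol_\infty.$$
By Lemma~\ref{metric}, $\lr{\xi,\xi}_k\ge(1-o(1))\|\xi\|_Z^2$ uniformly on this region. In particular, $\chi_k\ge1-o(1)$.

Finitely many disjoint sets $O$ cover $\M^\circ$ up to arbitrarily small volume. Comparing \eqref{red} with \eqref{mass} now has two consequences. The part of $\{\sqrt P|\mu_k|<t\}$ outside the corresponding regions has arbitrarily small measure as $k\to\infty$. Moreover, $\chi_k\to1$ in $L^1$ on each region.

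The convergence of $\chi_k$ and the lower bound on $\lr{\cdot,\cdot}_k$ force $\lr{\cdot,\cdot}_k\to\lr{\cdot,\cdot}_Z$ in measure. By Lemma~\ref{metric} again, $\max_\xi\|b_\xi\|/\|b_\xi\|_2\to0$ in measure. So $\kappa_k\to1$ in measure, by Lemma~\ref{wick}(1).

By Proposition~\ref{laplace} with $u_k=1$, the integrand of \eqref{final} is thus $m^f\G_{Z_y,1}(\eta)+o(1)$ in measure on each region. We let $k\to\infty$, then exhaust $\M^\circ$, and finally let $t\to\infty$. This gives
$$\lim_{k\to\infty}\frac{N_k}{m^fP^pk^P}
=\frac1{\gamma\pi^p}\int_{\M^\circ}\int_\p\G_{Z_y,1}(\eta)\,d\eta\,dy=\sw,$$
which is the statement of Theorem~\ref{T2}.

\end{document}
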